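\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newenvironment{eqlist}{\refstepcounter{equation}\begin{enumerate}%
\renewcommand{\theenumi}{\theequation\alph{enumi}}%
\renewcommand{\labelenumi}{\textup{(\theenumi)}}}{\end{enumerate}}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\sH}{\mathcal H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\operatorname{PGL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Modular Towers by counting points]{The Main Conjecture of Modular Towers\\
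for four branch points, by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Modular Tower is a sequence of Hurwitz spaces attached to a finite group, a prime $p$ and $r$ conjugacy classes. For $r=4$ its levels are curves, and the modular curves $Y_1(p^{k+1})$ are the first example. Fried proved that high levels of a component branch have no points over a given number field, apart from three exceptional patterns of ramification. Cadoret and Tamagawa removed the exceptions through a theorem on torsion of abelian schemes. We give a short proof, also without exceptions, that computes no ramification in the tower. It has three steps.
\begin{itemize}
\item \S\ref{primes}: Only finitely many primes divide the orders of the monodromy groups of the levels.
\item \S\ref{fixed}: At high levels, a Frobenius element fixes no point with integral $j$-invariant.
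\item \S\ref{mainproof}: So the reduction of a high level has no point of a given large prime degree. Weil's bound then forces the genus up, and Faltings' Theorem applies.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

This note reproves the main result of Fried's paper \cite[Thm.~5.1]{Fr06}, in a stronger form. The proof is in \S\ref{twolemmas} and \S\ref{mainproof}, and it uses no result of \cite{Fr06}. It takes from the literature the construction of the tower and three classical theorems, all stated before they are used.

\section{The question and the plan}

\subsection{Rational points at high levels}
Let $G$ be a finite group and $p$ a prime dividing $|G|$. Let $\bfC$ be four nontrivial conjugacy classes of $G$ whose elements have order prime to $p$ ($p'$ classes). The kernel $\tilde P$ of the universal $p$-Frattini cover ${}_p\tilde G\to G$ is a nontrivial free pro-$p$ group of finite rank \cite[Part~II]{Fr95}. With $\Phi^k$ the $k$th iterated Frattini subgroup, put
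\[G_k={}_p\tilde G/\Phi^k(\tilde P),\qquad P_k=\ker(G_k\to G).\]
A surjection $\tilde P\to\bZ_p$ carries $\Phi^k(\tilde P)$ onto $p^k\bZ_p$. This gives the one property of $G_k$ that we need:
\begin{equation}\label{Pk}
P_k\text{ is a finite $p$-group with $\bZ/p^k$ as a quotient.}
\end{equation}

Each class in $\bfC$ lifts to a unique $p'$ class of $G_k$. The {\sl Modular Tower\/} of $(G,\bfC,p)$ is the projective system of reduced inner Hurwitz spaces $\sH_k=\sH(G_k,\bfC)^{\rm in,rd}$ (\S\ref{levels}). These are smooth affine curves, possibly empty or reducible. Let $\bar\sH_k$ be the smooth completion of $\sH_k$. {\sl Component\/} always means geometrically irreducible component, and a {\sl $K$ component\/} is one defined over the field $K$.

Let $\{\sH_k'\}_{k\ge0}$ be a {\sl component branch\/}, that is, a projective system of components, defined over a number field $K$. Fried singles out three patterns.
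\begin{eqlist}
\item\label{exa} No $\bar\sH'_k$ has a $p$ cusp: a cusp represented by branch cycles $(g_1,\dots,g_4)$ with $g_2g_3$ of order divisible by $p$.
\item\label{exb} For large $k$, the map $\bar\sH'_{k+1}\to\bar\sH'_k$ is equivalent to a polynomial of degree $p$.
\item\label{exc} For large $k$, that map is equivalent to a rational function of degree $p$ with exactly two branch points, conjugate over $K$.
\end{eqlist}
His theorem says that $\sH'_k(K)$ is empty for large $k$ if none of these occurs. Its second part says that only \eqref{exc} need be excluded when high levels are fully ramified over the two elliptic points of the $j$-line. We prove the following.

\begin{thm}[Weak Main Conjecture for $r=4$]\label{main}
Let $K$ be any number field over which the tower is defined.
\begin{eqlist}
\item\label{maina} For each $g_*$ and all large $k$, every $K$ component of $\bar\sH_k$ has genus greater than $g_*$.
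\item\label{mainb} For all large $k$, $\sH_k(K)$ is empty.
\end{eqlist}
\end{thm}

Since $\sH_k'\subset\sH_k$, and we may enlarge $K$, \eqref{mainb} contains both parts of Fried's theorem. By \eqref{maina}, patterns \eqref{exb} and \eqref{exc} never occur on a branch defined over a number field. We assume nothing about the center of $G$ or about fine moduli.

\subsection{Earlier proofs}
The argument of \cite{Fr06} first removes the $p$-part of the center of $G$. It then shows that widths of $p$ cusps grow with the level, using cusp width formulas from \cite{BFr02}. A Riemann--Hurwitz case analysis gives genus at least $2$ outside the three patterns. Faltings' Theorem and a reduction modulo a good prime \cite[Thm.~6.1]{BFr02} finish the proof.

The unconditional statement \eqref{mainb} is due to Cadoret and Tamagawa \cite{CT12}. They deduce it from genus growth for the curves of $p$-power torsion points on an abelian scheme. Their proof of that growth estimates ramification by $p$-adic analytic methods and uses the structure of the $p$-adic monodromy group. Ji, Song and Xie \cite{JSX26} reprove the growth with Betti foliations and arithmetic equidistribution, again ending with Riemann--Hurwitz. See also \cite{LY26} for uniform torsion bounds over function fields. These papers cover much more than Modular Towers.

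Our proof keeps the last step of Fried's, the reduction modulo a prime, and uses it twice. The additional use gives the genus growth, and so replaces the whole study of ramification.

\subsection{The idea, on a modular curve}
Reduce $X_1(p^{k+1})$ modulo a prime $\ell\ne p$, and fix a prime $n>p$. A noncuspidal point over $\bF_{\ell^n}$ gives an elliptic curve over that field with a point of order $p^{k+1}$. So there is none when $k$ is large. The cusps have degrees dividing $(p-1)p^k$, so none has degree $n$. Thus the curve gains no points on passing from $\bF_\ell$ to $\bF_{\ell^n}$. By Weil's bound its genus is at least $(\ell^{n/2}-\ell^{1/2})/2$.

Lemmas \ref{smallprimes} and \ref{nofixed} supply these two observations for every Modular Tower. The first rests on the coprime action argument of Burnside and Hall \cite{Ha34}, and is related to the $p$-group behavior of monodromy anticipated in \cite[\S6.2.3]{Fr06}. The second is a version of \cite[Thm.~6.1]{BFr02}; Cadoret and D\`ebes \cite{CD09} give explicit bounds of the same kind. We prove both. Extracting geometry from point counts on a reduced modular curve goes back at least to Ogg \cite{Og74}, who used an abundance of points where we use a shortage. The step we have not found in earlier work is Prop.~\ref{genus}.

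\section{Background on the levels and their reductions}

\subsection{Points of a level}\label{levels}
A {\sl $G_k$-cover\/} is a connected Galois cover $\varphi:X\to\bP^1_z$ of smooth projective curves, with an identification of its group with $G_k$. Two such covers are {\sl reduced equivalent\/} if there is a $G_k$-equivariant isomorphism between the upper curves. That isomorphism then lies over an element of $\PGL_2$. Up to reduced equivalence, four branch points may be taken to be $0,1,\infty,\lambda$. Their $j$-invariant is
\begin{equation}\label{jinv}
j(\lambda)=\frac4{27}\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}.
\end{equation}

Fix a number field $K\subset\bar\bQ\subset\bC$ over which the tower is defined, and write $G_K=\Gal(\bar\bQ/K)$. The construction of the spaces gives the following (\cite[Thm.~1]{FrV91}, \cite[\S2 and Prop.~4.4]{BFr02}).
\begin{eqlist}
\item The complex points of $\sH_k$ are the reduced equivalence classes of $G_k$-covers with four branch points and inertia classes $\bfC$. Each $\tau\in\Aut(\bC/K)$ sends the class of $\varphi$ to the class of $\varphi^\tau$. Points over $\bar\bQ$ are represented by covers over $\bar\bQ$.
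\item The $j$-invariant extends to a finite map $j:\bar\sH_k\to\bP^1_j$ over $K$, unramified outside $0,1,\infty$. The cusps are the points over $\infty$.
\item The maps $\sH_{k+1}\to\sH_k$ are defined over $K$ and preserve $j$.
\end{eqlist}

For a $K$ component $Y$ of $\bar\sH_k$, let $A_Y$ be its {\sl arithmetic monodromy group\/}: the group of the Galois closure of $K(Y)/K(j)$. It contains the geometric monodromy group. A point of $Y$ over $\bP^1_j(K)$ is rational over a residue field of that Galois closure. Such a field is Galois over $K$, and its group is a subquotient of $A_Y$. Hence
\begin{equation}\label{fiberfixed}
\sigma^{|A_Y|}\text{ fixes every point of $Y$ over }0,1,\infty,\text{ for each }\sigma\in G_K.
\end{equation}

\subsection{Three classical theorems}\label{classical}
Let $w$ be a place of $\bar\bQ$ over a prime $\ell$, with valuation ring $\sO$ and residue field $\bar\bF_\ell$. A subscript $w$ denotes reduction. Call a connected cover $f:X\to\bP^1$ over $\bar\bQ$ {\sl good at $w$\/} if its branch points stay distinct modulo $w$ and its geometric monodromy group has order prime to $\ell$.

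\begin{eqlist}
\item\label{GR} {\sl Grothendieck\/} (\cite[Exp.~XIII]{Gr71}, \cite[Prop.~5.3]{Be89}). If $f$ is good at $w$, the normalization $\sX$ of $\bP^1_{\sO}$ in the function field of $X$ is a smooth projective curve over $\sO$. It is finite and flat over $\bP^1_\sO$, and \'etale away from the closures of the branch points.
\item\label{Weil} {\sl Weil\/} \cite{We48}. Let $Z$ be a smooth, projective, geometrically connected curve of genus $g$ over $\bF_q$, with Jacobian $J$ and Frobenius $F$. Then $\bigl||Z(\bF_q)|-q-1\bigr|\le 2g\sqrt q$. For $p\nmid q$,
\[0<\det(1-F\mid T_pJ)=|J(\bF_q)|\le(1+\sqrt q)^{2g}.\]
\item\label{Falt} {\sl Faltings\/} \cite{Fa83}. A curve of genus at least $2$ over a number field has only finitely many points over that field.
\end{eqlist}

Statement \eqref{GR} is often given for Galois covers. The general case follows on dividing the Galois closure by a subgroup, whose order is prime to $\ell$. The special fiber $X_w$ is connected and has the same genus as $X$. Flatness and \'etaleness give the following, for any $a\in\bP^1(\bar\bQ)$.
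\begin{equation}\label{lift}
\parbox{0.85\textwidth}{Each point of $X_w$ over $a_w$ lifts to a point of $X$ over $a$. The lift is unique if $a_w$ is not the reduction of a branch point.}
\end{equation}

\subsection{Frobenius on a reduced cover}\label{frob}
Call $\sigma\in G_K$ a {\sl $q$-Frobenius at $w$\/} if it preserves $\sO$ and induces $a\mapsto a^q$ on $\bar\bF_\ell$. One exists when $q$ is the order of the residue field of $K$ at $w$. Its $n$th power is a $q^n$-Frobenius.

Suppose $f:X\to\bP^1$ is good at $w$, and $u:X^\sigma\to X$ is an isomorphism lying over an element of $\PGL_2(\sO)$. Then
\begin{equation}\label{model}
\parbox{0.85\textwidth}{$X_w$ has a model over $\bF_q$ whose Frobenius $F$ is the reduction of the map $x\mapsto u(x^\sigma)$.}
\end{equation}
Indeed, $u$ extends to the normalizations, so it reduces to an isomorphism $u_w:X_w^{(q)}\to X_w$. Let $X_w$ and $u_w$ be defined over $\bF_{q^e}$. The composite of the $e$ conjugates of $u_w$ is an automorphism of a curve over a finite field, so it has finite order. After replacing $e$ by a multiple it is the identity. Then $u_w$ is a descent datum from $\bF_{q^e}$ to $\bF_q$, which gives the model.

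\section{Two bounds that hold at every level}\label{twolemmas}

\subsection{Primes dividing the monodromy}\label{primes}
Let $\pi$ be the free profinite group on three generators. Let $N$ be the intersection of the kernels of all continuous homomorphisms $\pi\to G$, and let $N_1$ be the closed subgroup generated by $p$th powers and commutators of elements of $N$. Both are open and characteristic in $\pi$. Put
\[m=\max\{3,\ |G|,\ (\pi:N_1)\}.\]
This number does not depend on $k$, and $m\ge p$.

\begin{lem}[Monodromy primes]\label{smallprimes}
If $Y$ is a $K$ component of any level, then no prime $n>m$ divides $|A_Y|$.
\end{lem}

\begin{proof}
Take $\lambda\in\bC$ transcendental and put $t=j(\lambda)$. Then $A_Y$ is the group of permutations induced by $\Aut(\bC/K(t))$ on the fiber $Y_t$ over $t$. Suppose a prime $n>m$ divides its order. As $K(\lambda)/K(t)$ is Galois of degree $6$, some $\tau\in\Aut(\bC/K(\lambda))$ acts on $Y_t$ with order $n$.

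Identify $\pi$ with the group of the maximal extension of $\bC(z)$ unramified outside $0,1,\infty,\lambda$. Each point of $Y_t$ is represented by a surjection $h:\pi\to G_k$. Extend $\tau$ to that maximal extension, fixing $z$. Conjugation by it is an automorphism $\alpha$ of $\pi$, and $\tau$ sends the point of $h$ to the point of $h\circ\alpha^{-1}$.

Let $Q$ be the quotient of $\pi$ by the intersection of the kernels of all continuous homomorphisms $\pi\to G_k$. It is finite, $\alpha$ acts on it, and each $h$ factors through it. So $n$ divides the order of $\alpha$ on $Q$, and some power $\beta$ of $\alpha$ has order exactly $n$ on $Q$.

Every homomorphism $\pi\to G_k$ sends $N$ into $P_k$. So the image $P$ of $N$ in $Q$ is a $p$-group. Its Frattini subgroup $\Phi(P)$ is the image of $N_1$. Therefore $Q/\Phi(P)$ has fewer than $n$ elements, and $\beta$ acts trivially on it. Each coset of $\Phi(P)$ has $p$-power cardinality, not divisible by $n$, so it contains a fixed point of $\beta$. Thus the fixed subgroup $D\le Q$ maps onto $Q/\Phi(P)$. Then $D\cap P$ maps onto $P/\Phi(P)$, which forces $P\le D$, and so $D=Q$. This contradicts the order of $\beta$.
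\end{proof}

\subsection{Points fixed by Frobenius}\label{fixed}
The next bound depends on a point only through the integrality of its $j$-invariant. It includes points over $j=0$ and $j=1$.

\begin{lem}[Frobenius bound]\label{nofixed}
Let $w$ lie over a prime $\ell>m$, and let $\sigma\in G_K$ be a $q$-Frobenius at $w$. If $\sigma$ fixes a point $\bp\in\sH_k(\bar\bQ)$ with $j(\bp)\in\sO$, then
\[p^k\le(1+\sqrt q)^{2|G|}.\]
\end{lem}

\begin{proof}
Represent $\bp$ by a $G_k$-cover $X\to\bP^1_z$ branched at $0,1,\infty,\lambda$. By \eqref{jinv}, $\lambda$ and $\lambda-1$ are units of $\sO$. So the $G$-cover $X_0=X/P_k\to\bP^1_z$ is good at $w$. Its genus $g_0$ satisfies $2g_0-2<-2|G|+4|G|$, so $g_0\le|G|$. Let $J$ be the Jacobian of $X_0$.

The inertia groups of $X\to\bP^1_z$ have order prime to $p$. So $X\to X_0$ is unramified, with group $P_k$. Since $T_pJ$ is the maximal abelian pro-$p$ quotient of $\pi_1(X_0)$, \eqref{Pk} gives a surjection $\chi:T_pJ\to\bZ/p^k$.

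As $\sigma$ fixes $\bp$, there is a $G_k$-equivariant isomorphism $u:X^\sigma\to X$. The element of $\PGL_2$ below it maps $\{0,1,\infty,\lambda^\sigma\}$ to $\{0,1,\infty,\lambda\}$. Each of these sets stays distinct modulo $w$, so that element is in $\PGL_2(\sO)$. The semilinear automorphism $s:x\mapsto u(x^\sigma)$ of $X$ commutes with $P_k$. So it descends to $X_0$, and its action on $T_pJ$ satisfies $\chi\circ s=\chi$.

Apply \eqref{model} to $X_0$. Reduction identifies $T_pJ$ with $T_pJ_w$, and $s$ with the Frobenius $F$ of a curve of genus $g_0$ over $\bF_q$. Thus $\chi$ factors through the cokernel of $1-F$. So $p^k$ divides $\det(1-F)$, and \eqref{Weil} gives the bound.
\end{proof}

\section{Proof of the weak Main Conjecture for $r=4$}\label{mainproof}

\subsection{The genus grows}
Fix a place $w$ over a prime $\ell>m$. Let $q$ be the order of the residue field of $K$ at $w$, and let $\sigma\in G_K$ be a $q$-Frobenius.

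\begin{prop}[Genus bound]\label{genus}
Let $n>m$ be a prime, and suppose $p^k>(1+q^{n/2})^{2|G|}$. Then the genus $g$ of any $K$ component $Y$ of $\bar\sH_k$ satisfies
\[2g\ge q^{n/2}-q^{1/2}.\]
\end{prop}

\begin{proof}
By Lem.~\ref{smallprimes}, $\ell$ does not divide $|A_Y|$. So the cover $j:Y\to\bP^1_j$ is good at $w$. It is defined over $K$, so \eqref{model} applies with $u$ the identity. This makes $Y_w\to\bP^1_j$ a cover over $\bF_q$, where $Y_w$ has genus $g$ and its Frobenius $F$ is the reduction of $\sigma$. We claim that
\begin{equation}\label{nonew}
Y_w(\bF_{q^n})=Y_w(\bF_q).
\end{equation}

Let $y\in Y_w(\bF_{q^n})$. Suppose $j(y)\ne0,1,\infty$. Then $j(y)$ is the reduction of a $(q^n-1)$th root of unity $a$, which $\sigma^n$ fixes. By \eqref{lift}, $y$ has a unique lift $\bp$ over $a$. Since $\bp^{\sigma^n}$ is also such a lift, $\sigma^n$ fixes $\bp$. This contradicts Lem.~\ref{nofixed}, applied to the $q^n$-Frobenius $\sigma^n$.

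So, by \eqref{lift}, $y$ is the reduction of a point over $0$, $1$ or $\infty$. By \eqref{fiberfixed}, $F^{|A_Y|}$ fixes $y$. So does $F^n$, and $n$ is prime to $|A_Y|$ by Lem.~\ref{smallprimes}. Hence $F$ fixes $y$. This proves \eqref{nonew}.

Now apply \eqref{Weil} to both sides of \eqref{nonew}:
\[q^n+1-2gq^{n/2}\le q+1+2gq^{1/2}.\]
That is, $(q^{n/2}-q^{1/2})(q^{n/2}+q^{1/2})\le 2g\,(q^{n/2}+q^{1/2})$.
\end{proof}

\subsection{The $K$ points disappear}

\begin{proof}[Proof of Thm.~\ref{main}]
The prime $n$ in Prop.~\ref{genus} can be as large as we like. This gives \eqref{maina}.

In particular, there is a level $k_0$ at which every $K$ component has genus at least $2$. A $K$ point of the smooth curve $\sH_{k_0}$ lies on just one component, which is therefore a $K$ component. So $\sH_{k_0}(K)$ is finite, by \eqref{Falt}.

Choose a place $w'$, over a prime greater than $m$, at which the $j$-invariants of these finitely many points are integral. Let $q'$ be the order of the residue field of $K$ at $w'$. If $k\ge k_0$, a point $\bp\in\sH_k(K)$ has the same $j$-invariant as its image in $\sH_{k_0}(K)$. It is also fixed by a $q'$-Frobenius at $w'$. Lem.~\ref{nofixed} gives $p^k\le(1+\sqrt{q'})^{2|G|}$, which bounds $k$. This proves \eqref{mainb}.
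\end{proof}

\begin{rem}[Rate of growth]
For large $k$, take the largest prime $n$ that Prop.~\ref{genus} allows. Bertrand's postulate gives $1+q^n\ge p^{k/(2|G|)}$. So, for large $k$, every $K$ component of $\bar\sH_k$ has genus at least $\frac14p^{k/(4|G|)}$. The level $k_0$ above is explicit. The final bound on $k$ is not, since $w'$ depends on Faltings' Theorem.
\end{rem}

\begin{rem}[Scope]
Only \eqref{Pk} was used about the groups $G_k$. So the proof also covers the abelianized towers of \cite[\S5.3.2]{Fr06}, and the higher rank towers ${(\tilde F_{u,p}/\Phi^{k+1})}\rtimes J$ of \cite[\S4.1.3]{Fr06} at each fixed prime. It does not address $r>4$, or the uniformity in $p$ required by the strong Main Conjecture. Nor does it bound the genus on a branch whose fields of definition have unbounded degree, or decide whether every branch has a $p$ cusp. None of these is needed for \cite[Thm.~5.1]{Fr06}.
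\end{rem}

\begin{thebibliography}{JSX26}

\bibitem[BFr02]{BFr02} P.~Bailey and M.~D.~Fried, \emph{Hurwitz monodromy, spin separation and higher levels of a Modular Tower}, in Arithmetic fundamental groups and noncommutative algebra, Proc. Sympos. Pure Math. \textbf{70} (2002), 79--220.

\bibitem[Be89]{Be89} S.~Beckmann, \emph{Ramified primes in the field of moduli of branched coverings of curves}, J. Algebra \textbf{125} (1989), 236--255.

\bibitem[CD09]{CD09} A.~Cadoret and P.~D\`ebes, \emph{Abelian constraints in inverse Galois theory}, Manuscripta Math. \textbf{128} (2009), 329--341.

\bibitem[CT12]{CT12} A.~Cadoret and A.~Tamagawa, \emph{Uniform boundedness of $p$-primary torsion of abelian schemes}, Invent. Math. \textbf{188} (2012), 83--125.

\bibitem[Fa83]{Fa83} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

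\bibitem[Fr95]{Fr95} M.~D.~Fried, \emph{Introduction to Modular Towers: generalizing dihedral group--modular curve connections}, Contemp. Math. \textbf{186} (1995), 111--171.

\bibitem[Fr06]{Fr06} M.~D.~Fried, \emph{The Main Conjecture of Modular Towers and its higher rank generalization}, in Groupes de Galois arithm\'etiques et diff\'erentiels, S\'emin. Congr. \textbf{13} (2006), 165--230; arXiv:math/0611594.

\bibitem[FrV91]{FrV91} M.~D.~Fried and H.~V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. \textbf{290} (1991), 771--800.

\bibitem[Gr71]{Gr71} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA~1)}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Ha34]{Ha34} P.~Hall, \emph{A contribution to the theory of groups of prime-power order}, Proc. London Math. Soc. (2) \textbf{36} (1934), 29--95.

\bibitem[JSX26]{JSX26} Z.~Ji, J.~Song and J.~Xie, \emph{A geometric approach to the uniform boundedness of $\ell$-primary torsion points}, arXiv:2601.15089.

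\bibitem[LY26]{LY26} N.~Looper and J.~W.~Yap, \emph{Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.

\bibitem[Og74]{Og74} A.~P.~Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France \textbf{102} (1974), 449--462.

\bibitem[We48]{We48} A.~Weil, \emph{Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en d\'eduisent} and \emph{Vari\'et\'es ab\'eliennes et courbes alg\'ebriques}, Hermann, Paris, 1948.

\end{thebibliography}

\end{document}
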